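\documentclass[11pt,reqno]{amsproc}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\mb}{\overline{m}}
\newcommand{\ua}{\underline{a}}
\allowdisplaybreaks

\begin{document}

\title[Blowup in the GOY and Sabra models for every shell ratio]
{Self-similar blowup in the inviscid GOY and Sabra models for every shell ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove finite-time blowup from finitely supported data for the inviscid GOY
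and Sabra models with any shell ratio $\lambda>1$ and any coupling constant
$-1\le c<-\lambda^{-2}$. This range contains the helicity-conserving model
$c=-1/\lambda$ for every $\lambda$. For large $\lambda$ we also obtain blowup
when $|c|\lambda^{2}$ is large, which includes part of the two-dimensional
regime $c>0$. The solutions are asymptotically self-similar, have a power-law
spectrum at the blowup time, and persist under a set of perturbations of finite
codimension. Blowup was previously known for $(\lambda,c)=(2,-1/2)$, by a
computer-assisted argument of Kim.

Our proof uses no computer assistance. We obtain a travelling wave of the
renormalized equations from Schauder's theorem, using monotonicity properties of
the energy flux. We then show that any such wave yields blowup under the
original boundary conditions, whether or not it is stable.
\end{abstract}

\maketitle

\section{Introduction}

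Shell models replace the Fourier modes of a fluid by one complex amplitude
$U_{n}$ for each wavenumber $\lambda^{n}$, where $\lambda>1$ is the shell ratio.
We study the inviscid, unforced GOY model \cite{Gledzer,OY},
\begin{equation}\label{eq:GOY}
\frac{\dd}{\dd t}U_{n}=i\left(\lambda^{n+1}U_{n+2}U_{n+1}
-(1+c)\lambda^{n}U_{n+1}U_{n-1}+c\lambda^{n-1}U_{n-1}U_{n-2}\right)^{\ast},
\end{equation}
and the Sabra model \cite{Lvov},
\begin{equation}\label{eq:Sabra}
\frac{\dd}{\dd t}U_{n}=i\left(\lambda^{n+1}U_{n+2}U_{n+1}^{\ast}
-(1+c)\lambda^{n}U_{n+1}U_{n-1}^{\ast}-c\lambda^{n-1}U_{n-1}U_{n-2}\right).
\end{equation}
Here $n\ge1$, $U_{-1}=U_{0}=0$, and $c\neq0$ is real. Both models formally
conserve $\sum|U_{n}|^{2}$ and $\sum c^{-n}|U_{n}|^{2}$. The second invariant
scales like helicity when $c=-1/\lambda$, which is the standard model of
three-dimensional flow. It scales like enstrophy when $c=\lambda^{-2}$.

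Constantin, Levant, and Titi \cite{CLT} proved local well-posedness for all
parameters and global regularity for $0<c\le\lambda^{-2}$. They asked whether
smooth solutions can blow up otherwise, and in \cite[Section 6]{CLT} they
predicted blowup for $c>\lambda^{-2}$. Blowup theorems are available for several
models with nearest-neighbour interactions \cite{KP,KZ,JL,Palasek}. The GOY and
Sabra models preserve no sign condition and have been harder to treat.

Numerically, the blowup for $c<0$ is described by a travelling wave in
self-similar variables \cite{DG,Mailybaev,CST}. Campolina, Simonnet, and
Thalabard \cite{CST} report evidence for such a wave for all $\lambda>1$ and
$c=-\lambda^{-g}$, $g>0$. The only rigorous blowup result that we know for these
models is the theorem of Kim \cite{Kim} for $(\lambda,c)=(2,-1/2)$. Kim
validates the wave and its linear stability by interval arithmetic, and deduces
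blowup for an open set of data. The purpose of this paper is to prove blowup in
a two-parameter region that contains every $\lambda>1$.

\subsection{Main result}

Put
\[
k=-1/c,\qquad \mu=\lambda^{-2}.
\]
Define the vorticity by $\omega_{n}=ic\lambda^{n+2}U_{n}$ for GOY and by
$\omega_{n}=-ic\lambda^{n+2}U_{n}$ for Sabra. The equations become
\begin{equation}\label{eq:vort}
\frac{\dd}{\dd t}\omega_{n}=N(\omega)_{n}\quad(n\ge1),\qquad
\omega_{-1}=\omega_{0}=0,
\end{equation}
where $N$ is one of
\begin{align*}
N_{\mathrm{GOY}}(\omega)_{n}&=\left(\omega_{n-1}\omega_{n-2}
+(k-1)\mu\,\omega_{n+1}\omega_{n-1}-k\mu^{2}\omega_{n+2}\omega_{n+1}\right)^{\ast},\\
N_{\mathrm{Sabra}}(\omega)_{n}&=\omega_{n-1}\omega_{n-2}
+(k-1)\mu\,\omega_{n+1}\omega_{n-1}^{\ast}-k\mu^{2}\omega_{n+2}\omega_{n+1}^{\ast}.
\end{align*}
A strong solution is a $C^{1}$ solution with values in
$\ell^{\infty}(\ZZ_{>0};\CC)$. Such solutions exist locally and are unique.
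For $1\le q\le\infty$ we have
$\|N(\omega)\|_{\ell^{q}}\lesssim\|\omega\|_{\ell^{\infty}}\|\omega\|_{\ell^{q}}$,
also with exponential weights. So a strong solution retains the $\ell^{q}$
summability and the exponential decay of its data. In particular, finitely
supported data give solutions with finite norms
$\|U\|_{H^{s}}^{2}=\sum\lambda^{2sn}|U_{n}|^{2}$ for all $s$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C_{\ast}$ with the following property. Assume
either
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\lambda>1$ and $-1\le c<-\lambda^{-2}$, or
\item $\lambda^{2}\ge C_{\ast}$ and $|c|\lambda^{2}\ge C_{\ast}$.
\end{enumerate}
Then, for either model, there exist $A=e^{\delta}\in(1,\lambda)$,
$\gamma\in(0,1)$, $w>0$, a profile $Z\in C^{1}(\RR;\RR)$ decaying exponentially
at both ends, and finitely supported data $\omega(0)$ whose strong solution
exists on $[0,1)$ and has the following properties.
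\begin{enumerate}[label=\textup{(\alph*)}]
\item It is asymptotically self-similar:
\[
\sup_{n\ge1}\left|(1-t)\omega_{n}(t)-Z\left(n+\delta^{-1}\log(1-t)\right)\right|
\lesssim(1-t)^{\gamma}.
\]
\item For every $1\le q\le\infty$,
\[
0<\liminf_{t\to1-}(1-t)\|\omega(t)\|_{\ell^{q}}
\le\limsup_{t\to1-}(1-t)\|\omega(t)\|_{\ell^{q}}<\infty.
\]
\item We have $|\omega_{n}(t)|\lesssim A^{n}$ uniformly in $n$ and $t$. The
limits $\omega_{n}(1-)$ exist, and $A^{-n}\omega_{n}(1-)\to w$ as $n\to\infty$.
\end{enumerate}
Moreover, there is a Lipschitz map $\chi$ from a neighbourhood of $0$ in
$\ell^{\infty}(\ZZ_{>0};\CC)$ to a finite-dimensional space of finitely
supported sequences, with $\chi(0)=0$, such that the solution with data
$\omega(0)+h+\chi(h)$ also exists on $[0,1)$. It satisfies \textup{(a)} and
\textup{(c)}, and it satisfies \textup{(b)} whenever $h\in\ell^{q}$.
\end{theorem}

\begin{remark}
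Range (I) contains $c=-1/\lambda$ for every $\lambda>1$. In the notation of
\cite{CST} it is $0\le g<2$, and for $\lambda=2$ it is $-1\le c<-1/4$. Range
(II) confirms the prediction of \cite{CLT} up to a constant factor when
$\lambda$ is large: smooth solutions are global for $0<c\le\lambda^{-2}$, and
some blow up for $c\ge C_{\ast}\lambda^{-2}$.

By (c), $|U_{n}(1-)|$ is asymptotic to a positive multiple of
$\lambda^{-\sigma n}$, where $\sigma=1-\delta/\log\lambda\in(0,1)$. Hence
$\|U(t)\|_{H^{s}}$ stays bounded for $s<\sigma$ and tends to infinity for
$s\ge\sigma$.
\end{remark}

\begin{remark}
The complete answer one would like is blowup for every $\lambda>1$ and every
$c\notin[0,\lambda^{-2}]$. We do not prove this. The range
$-\lambda^{-2}\le c<0$ remains open, as do $c<-1$ and $c>\lambda^{-2}$ outside
(II). Our waves in range (I) are positive. For $\lambda=2$, the computations in
\cite{Mailybaev} indicate that strict positivity is lost at $c\approx-0.139$, so
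small $|c|$ seems to need another method. Also, we prove stability only in
finite codimension. At $(\lambda,c)=(2,-1/2)$, the stability statement of
\cite{Kim} is stronger.
\end{remark}

\subsection{Renormalization}

In the variables $\tau=-\log(1-t)$ and $W=(1-t)\omega$ of \cite{DG,CST}, the
equation reads
\begin{equation}\label{eq:ss}
\partial_{\tau}W=-W+N(W).
\end{equation}
For a function $f$ on $\RR$ and an integer $j$, we write $f_{j}(x)=f(x+j)$.
For real $Z$, the sequence $W_{n}(\tau)=Z(n-\tau/\delta)$ solves \eqref{eq:ss}
on all of $\ZZ$, in either model, if
\begin{equation}\label{eq:profile}
Z-\delta^{-1}Z'=Z_{-1}Z_{-2}+(k-1)\mu Z_{1}Z_{-1}-k\mu^{2}Z_{1}Z_{2}.
\end{equation}
Both $Z$ and $\delta$ are unknown.

\subsection{Proof sketch}

The main task is to solve \eqref{eq:profile} in range (I). We take the energy
flux $D$ as the unknown. If $A<\lambda$, the shell energy $F$ is the convolution
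of $D$ with a positive kernel, and $D$ is a product of three shifts of
$\sqrt{F}$. Positivity is therefore automatic for self-similar solutions,
although the flow does not preserve it.

The difficulty is that \eqref{eq:profile} also has a nonzero constant solution,
so approximate waves could spread out. We control their shape. We seek $F$ with
a single maximum, possibly at $-\infty$, beyond which $F_{1}/F$ is
nonincreasing. We project onto this class, apply Schauder's theorem, and show
that the projection does nothing at a fixed point. This is direct when $A$
exceeds the Kolmogorov value $\lambda^{2/3}$. Below that value it follows from
an energy identity, which uses $c\ge-1$. The shape then excludes long plateaus.
Finally, an integral inequality gives $A<\lambda$, and this uses
$c<-\lambda^{-2}$.

Three classical ideas enter here. The use of a truncated problem in which a
normalization selects the speed goes back to \cite{BNS}. The monotonicity of
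$F_{1}/F$ is a monotone likelihood ratio property \cite{Karlin}. The exclusion
of plateaus is related to the counter-propagation condition for bistable waves
\cite{FZ}. In range (II) we perturb an explicit wave with $A$ equal to the
golden mean. The role of this number in the front of GOY pulses was observed in
\cite{ABJNO}.

To restore the boundary conditions, we use the boundary correction and return
maps of \cite{Kim}. In place of the verified contraction estimate used there,
Section \ref{sec:linear} uses only that the linearized return map is a compact
perturbation of a contraction. Section \ref{sec:blowup} concludes with a
Lyapunov--Perron argument.

\section{Existence of a bilateral travelling wave}\label{sec:wave}

\begin{theorem}\label{thm:wave}
Assume \textup{(I)} or \textup{(II)}. Then there are
$A=e^{\delta}\in(1,\lambda)$ and a solution $Z\in C^{1}(\RR;\RR)$ of
\eqref{eq:profile} such that $Z$ decays exponentially at $+\infty$ and
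$A^{-x}Z(x)$ has a positive limit at $-\infty$. In range \textup{(I)}, $Z$ is
positive.
\end{theorem}

Until Subsection \ref{subsec:II} we assume (I), that is, $1\le k<\lambda^{2}$.
We always write $\delta=\log A$.

\subsection{Formulation in terms of the flux}

Fix $\mb\in(0,1)$ so close to $1$ that
\begin{equation}\label{eq:mbar}
\sqrt{k}\left(1+2\sqrt{(1-\mb)(1+k)}\right)<\lambda\sqrt{\mb}.
\end{equation}
For $A>1$ set
\[
m=\min\{\mu A^{2},\mb\},\qquad\kappa=km,\qquad
b=1+\kappa-m,\qquad b'=(1-m)(1+\kappa).
\]
Then $1\le b\le k$ and $1-\mb\le b'\le b$. Let $K(y)$ equal $1$ on $[0,1)$, $b$
on $[1,2)$, and $b'$ on $[2,\infty)$. Given a nonincreasing, locally Lipschitz
function $Y$ with $Y(-\infty)=1$ and $Y(\infty)=0$, put $D=-Y'$ and
\begin{equation}\label{eq:F}
F(x)=\left(Y+(\kappa-m)Y_{1}-m\kappa Y_{2}\right)(x)
=\int_{0}^{\infty}K(y)D(x+y)\dd y.
\end{equation}
Thus
\begin{equation}\label{eq:FY}
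(1-\mb)Y\le F\le kY,\qquad F(-\infty)=b'.
\end{equation}
We look for $Y>0$, $A>1$, and $\Lambda>0$ such that
\begin{equation}\label{eq:flux}
D=\Lambda A^{x}\sqrt{FF_{-1}F_{-2}}.
\end{equation}
If \eqref{eq:flux} holds, then differentiating \eqref{eq:F} shows that
$f=\sqrt{F}$ satisfies
\[
-2f'=\Lambda A^{x}\left(f_{-1}f_{-2}+(\kappa-m)Af_{1}f_{-1}
-m\kappa A^{2}f_{1}f_{2}\right).
\]
If moreover $m=\mu A^{2}$, this says that
\begin{equation}\label{eq:Zdef}
Z=\frac{\Lambda A^{3}}{2\delta}A^{x}\sqrt{F}
\end{equation}
solves \eqref{eq:profile}.

\subsection{A regularized fixed-point problem}

Let $1<A_{-}<A_{+}$, to be chosen in Lemma \ref{lem:bounds}, and let $L$ be
large. Given $Y$ as above and $A\in[A_{-},A_{+}]$, define
\[
P=\sup F,\qquad I(x)=\sup_{y\le x}F(y),\qquad V(x)=\sup_{y\ge x}F(y),\qquad
a(x)=\frac{V(x+1)}{V(x)},
\]
with $a(x)=0$ if $V(x)=0$. Then $a$ is continuous and $0\le a\le1$. Set
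\begin{gather*}
\ua(x)=\exp(-A_{-}^{x+L}),\qquad
a^{\sharp}(x)=\max\Big\{\ua(x),\inf_{y\le x}a(y)\Big\},\\
V^{\sharp}(x)=P\prod_{j\ge1}a^{\sharp}(x-j),\qquad E=\min\{I,V^{\sharp}\}.
\end{gather*}
The product converges locally uniformly because $\ua\le a^{\sharp}\le1$. Let
$p\in[-\infty,\infty)$ be the largest point at which $F=P$. Since $a=1$ on
$(-\infty,p-1]$ and $I=P$ on $[p,\infty)$, we have $E=I$ on $(-\infty,p]$ and
$E=V^{\sharp}$ on $[p,\infty)$. Also $V^{\sharp}_{1}/V^{\sharp}=a^{\sharp}$.
Hence $E$ is continuous, $0<E\le k$, and
\begin{equation}\label{eq:class}
E\text{ is nondecreasing on }(-\infty,p];\qquad
E\text{ and }E_{1}/E\text{ are nonincreasing on }[p,\infty).
\end{equation}
On $(-\infty,0]$, $E$ has a positive lower bound independent of $(Y,A)$.

Define $\widetilde{Y}$ by $\widetilde{Y}(\infty)=0$ and
\[
-\widetilde{Y}'=\Lambda A^{x}\sqrt{EE_{-1}E_{-2}}\,\mathbf{1}_{\{x<L\}},
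\]
where $\Lambda$ is chosen so that $\widetilde{Y}(-\infty)=1$. The bounds on $E$
give $|\widetilde{Y}'|\le C_{L}A_{-}^{x}$, with $C_{L}$ independent of $(Y,A)$.
Let $\widetilde{A}$ be the point of $[A_{-},A_{+}]$ nearest to
$A+\frac12-Y(0)$.

Let $\mathcal{Y}$ be the set of nonincreasing Lipschitz functions with
$Y(-\infty)=1$, $Y=0$ on $[L,\infty)$, and $|Y'|\le C_{L}A_{-}^{x}$. It is convex
and compact in the uniform norm. The map
$(Y,A)\mapsto(\widetilde{Y},\widetilde{A})$ sends
$\mathcal{Y}\times[A_{-},A_{+}]$ to itself, and it is continuous. Indeed, $I$
and $V$ depend continuously on $(Y,A)$ in the uniform norm. This implies
continuity of $\inf_{y\le x}a(y)$ for each $x$. (If $V(x)=0$, use a point $y<x$
with $V(y)>0=V(y+1)$.) Dominated convergence then applies to the product and to
the integral.

By Schauder's theorem there is a fixed point $(Y,A)$. It satisfies
\begin{gather}
D=\Lambda A^{x}\sqrt{EE_{-1}E_{-2}}\,\mathbf{1}_{\{x<L\}},\label{eq:fixed}\\
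Y(0)<\tfrac12\ \Rightarrow\ A=A_{+},\qquad
Y(0)>\tfrac12\ \Rightarrow\ A=A_{-}.\label{eq:feedback}
\end{gather}
The next three subsections concern this fixed point.

\subsection{The shape to the right of the maximum}

Put $D^{+}=D+\kappa D_{1}$. Let $d=D_{1}/D$ and $d^{+}=D^{+}_{1}/D^{+}$ on
$(-\infty,L)$, and set both equal to zero on $[L,\infty)$. Then
\begin{equation}\label{eq:dplus}
d^{+}=\frac{d\,(1+\kappa d_{1})}{1+\kappa d},\qquad -F'=D^{+}(1-md^{+}),
\end{equation}
where $F'$ is the right derivative. Note that $d^{+}$ lies between $d$ and
$d_{1}$, and is a nondecreasing function of each of them.

\begin{lemma}\label{lem:shape}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $d\ge A$ on $(-\infty,p-1]$, and $d$ and $d^{+}$ are nonincreasing on
$[p-1,\infty)$. In particular, $\min\{d,A\}$ is nonincreasing on $\RR$.
\item $F$ is nonincreasing on $[p,\infty)$, and $a$ is nonincreasing on $\RR$.
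\item $E\ge F$. If $a\ge\ua$ on $(-\infty,x]$, then $E=\min\{I,V\}\le kY$ on
$(-\infty,x+1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:fixed}, $d=0$ on $[L-1,\infty)$, and
\begin{equation}\label{eq:telescope}
d=A\sqrt{E_{1}/E_{-2}}\quad\text{on }(-\infty,L-1).
\end{equation}
We use \eqref{eq:class}. For $x\le p-1$ we have $E_{1}\ge E_{-2}$. On
$[p-1,p+2]$, $E_{1}$ is nonincreasing and $E_{-2}$ is nondecreasing. On
$[p+2,\infty)$, $E_{1}/E_{-2}$ is a product of three nonincreasing ratios. This
proves the claims on $d$, and \eqref{eq:dplus} gives the claim on $d^{+}$.

(ii) If $md^{+}(x)>1$ for some $x\ge p$, then $F$ is strictly increasing from
$p$ to a point slightly beyond $x$, which contradicts $F(p)=P$. So $md^{+}\le1$
on $[p,\infty)$. There $F$ is nonincreasing, $V=F$, and $a=F_{1}/F$ for $x<L$.
We can write \eqref{eq:F} as
\[
F(x)=\int_{x}^{x+1}D^{+}+(1-m)\int_{x+1}^{\infty}D^{+}.
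\]
Since $D_{1}^{+}=d^{+}D^{+}$ and $d^{+}$ is nonincreasing, this gives
$a\le d^{+}$ on $[p,L)$. Therefore, on that interval,
\[
Fa'=-D^{+}d^{+}(1-md_{1}^{+})+aD^{+}(1-md^{+})
\le D^{+}(1-md^{+})(a-d^{+})\le0.
\]
Finally, $a=1$ on $(-\infty,p-1]$, $a=F_{1}/P$ on $[p-1,p]$, and $a=0$ on
$[L-1,\infty)$.

(iii) By (ii), $a^{\sharp}=\max\{\ua,a\}$. Since $V(x)=P\prod_{j\ge1}a(x-j)$, we
get $V^{\sharp}\ge V$, with equality on $(-\infty,x+1]$ under the stated
condition. Now use $I\ge F$ and $F\le V\le kY$.
\end{proof}

\subsection{Bounds independent of the regularization}

\begin{lemma}\label{lem:bounds}
One can choose $A_{\pm}$ so that the following hold for all large $L$, with
constants independent of $L$. We have $Y(0)=\frac12$,
$1\lesssim\Lambda\lesssim1$, and
\begin{equation}\label{eq:bounds}
D\lesssim A^{x},\qquad 1-Y\lesssim A^{x},\qquad Y\lesssim A^{-2x}.
\end{equation}
For each $r$, $Y(r)$ has a positive lower bound independent of $L\ge r+1$.
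Finally, there are numbers $\epsilon_{L}\to0$ such that
\begin{equation}\label{eq:inactive}
Y(x+1)\ge\epsilon_{L}Y(x)>0\quad\Longrightarrow\quad
E=\min\{I,V\}\text{ on }(-\infty,x+1].
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\sqrt{Y}$, and define $x_{\ast}$ by $Y(x_{\ast})=\frac12$. In Steps 1 and
3 the implicit constants depend only on $k$ and $\mb$.

\emph{Step 1: the choice of $A_{+}$.} Since $(1-\mb)Y\le E\le k$, equation
\eqref{eq:fixed} gives
\begin{equation}\label{eq:S}
D\lesssim\Lambda A^{x},\qquad
-S'\gtrsim\Lambda A^{x}S_{-1}S_{-2}\qquad(x<L).
\end{equation}
The second inequality implies $(1/S)'\gtrsim\Lambda A^{x}$, and hence
\begin{equation}\label{eq:typeI}
\Lambda A^{x}S(x)\lesssim\delta.
\end{equation}
Integrating the first inequality over $(-\infty,x_{\ast})$ and using
\eqref{eq:typeI}, we find
\begin{equation}\label{eq:Lambda}
\delta\lesssim\Lambda A^{x_{\ast}}\lesssim\delta.
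\end{equation}
Suppose $x_{\ast}<0$, so that $A=A_{+}$. Integrating the second inequality of
\eqref{eq:S} over $[x_{\ast},x_{\ast}+1]$ gives
$1\gtrsim\Lambda A^{x_{\ast}}(A-1)/\delta\gtrsim A-1$. We fix $A_{+}$ so large
that this is false. Thus $x_{\ast}\ge0$.

\emph{Step 2: proof of \eqref{eq:inactive}.} By \eqref{eq:S} and
\eqref{eq:Lambda}, $D\lesssim\delta A^{x}$. For $x\le0$ we have $V(x)\gtrsim1$
and
\[
V(x)-V(x+1)\le\int_{x}^{x+1}|F'|\lesssim A_{+}^{3}A_{-}^{x}.
\]
So there are $x_{\flat}\le0$ and $C$, independent of $L$, with
$a(x)\ge\exp(-CA_{-}^{x})$ for $x\le x_{\flat}$. For large $L$ this gives
$a\ge\ua$ on $(-\infty,x_{\flat}]$. On $[x_{\flat},\infty)$ we have
$\ua\le\ua(x_{\flat})$, which tends to zero as $L\to\infty$. Now $a$ is
nonincreasing, and $a(x)\ge(1-\mb)Y(x+1)/(kY(x))$ by \eqref{eq:FY}. Lemma
\ref{lem:shape}(iii) therefore gives \eqref{eq:inactive} with
$\epsilon_{L}=k\,\ua(x_{\flat})/(1-\mb)$.

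\emph{Step 3: the choice of $A_{-}$.} Let $z<L-1$ be the smallest point with
$S(z+1)=S(z)/2$. Then $S(z-2)\le4S(z)$. For large $L$, \eqref{eq:inactive} gives
$E\le kY$ on $(-\infty,z+1]$, so $-S'\lesssim\Lambda A^{x}S_{-1}S_{-2}$ there.
By \eqref{eq:typeI},
\[
\tfrac12S(z)\lesssim\Lambda A^{z+1}S(z)^{2}\lesssim\delta A\,S(z).
\]
Thus $A\log A\gtrsim1$. We fix $A_{-}$ so close to $1$ that $A=A_{-}$ is
impossible. Then \eqref{eq:feedback} gives $x_{\ast}=0$.

The bounds on $\Lambda$ and \eqref{eq:bounds} now follow from
\eqref{eq:S}--\eqref{eq:Lambda}. For $0\le x\le L-\frac12$, integrating
\eqref{eq:S} over $[x,x+\frac12]$ gives $S(x)\gtrsim S(x-\frac12)^{2}$.
Iterating this gives the lower bound on $Y(r)$.
\end{proof}

\subsection{The shape to the left of the maximum}

\begin{lemma}\label{lem:left}
For large $L$, $F$ is nondecreasing on $(-\infty,p]$. Consequently,
\begin{equation}\label{eq:true}
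Y(x+1)\ge\epsilon_{L}Y(x)>0\quad\Longrightarrow\quad
\eqref{eq:flux}\text{ holds on }(-\infty,x+1].
\end{equation}
\end{lemma}

\begin{proof}
The first claim and Lemma \ref{lem:shape}(ii) give $\min\{I,V\}=F$, so
\eqref{eq:true} follows from \eqref{eq:inactive}. To prove the first claim we
may assume that $p$ is finite. By \eqref{eq:bounds} there is $r$, independent of
$L$, with $F<b'$ on $[r,\infty)$. Thus $p<r$. For large $L$, $F$ is $C^{1}$ on
$(-\infty,r]$, and $E=F$ on $[p,r]$ by Lemma \ref{lem:bounds}.

Since $F'(p)=0$, we have $md^{+}(p)=1$. Lemma \ref{lem:shape}(i) then gives
\begin{equation}\label{eq:peak}
d(p)\ge1/m,\qquad F'\ge0\text{ on }[p-1,p],\qquad
d\ge\min\{A,1/m\}\text{ on }(-\infty,p].
\end{equation}
Put $\beta=mA$. If $\beta\ge1$, then $md^{+}\ge1$ on $(-\infty,p-1]$, and we are
done.

Suppose $\beta<1$. We derive a contradiction. Let $f=\sqrt{E}$. By
\eqref{eq:F} and \eqref{eq:fixed}, on $(-\infty,r]$ we have
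\[
F'=\Lambda A^{x}f\,\Gamma,\qquad
\Gamma=-f_{-1}f_{-2}-(k-1)\beta f_{1}f_{-1}+k\beta^{2}f_{1}f_{2}.
\]
Set $\ell=\max\{1,k\beta^{2}\}$. Since $k\ge1$ and
$(k-1)\beta-(k\beta^{2}-1)=(1-\beta)(1+k\beta)>0$, we have
$(k-1)\beta\ge\ell-1$. Hence
\[
\Gamma\le\widehat{\Gamma}:=f_{-1}(f_{1}-f_{-2})+\ell f_{1}(f_{2}-f_{-1}).
\]
By \eqref{eq:peak} and \eqref{eq:telescope}, $f_{1}\ge f_{-2}$ on $(-\infty,p]$.
So $\widehat{\Gamma}\ge0$ on $(-\infty,p-1]$, while
$\widehat{\Gamma}\ge\Gamma\ge0$ on $[p-1,p]$. On $(-\infty,r]$ we have $E'=F'$
almost everywhere on the set where $E=F$. The complement of this set lies in
$(-\infty,p)$, and there $E=I$ is locally constant. We conclude that
\begin{equation}\label{eq:sub}
2f'\le\Lambda A^{x}\widehat{\Gamma}\quad\text{almost everywhere on }(-\infty,r].
\end{equation}

Write $f=\sqrt{b'}(1+v)$. By \eqref{eq:bounds}, $v=O(A^{x})$ at $-\infty$.
Since $d(p)>A$, we have $f(p+1)>f(p-2)\ge\sqrt{b'}$, so $v(p)>0$. Choose
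$z\in(p,r)$ with $v(z)=0$. Then $v\ge0$ on $(-\infty,z]$ and $-1\le v\le0$ on
$[z,\infty)$. Multiply \eqref{eq:sub} by $A^{-x}v$ and integrate over
$(-\infty,z)$. The left side gives
$\sqrt{b'}\,\delta\int_{-\infty}^{z}A^{-x}v^{2}>0$. The right side gives
$\Lambda b'$ times
\begin{align*}
&\int_{-\infty}^{z}v\left[(1+v_{-1})(v_{1}-v_{-2})
+\ell(1+v_{1})(v_{2}-v_{-1})\right]\\
&\qquad=-(\ell-1)\left(\mathcal{C}(1)-\mathcal{C}(2)\right)
+\int_{z-1}^{z}vv_{1}(1+v_{-1})
+\ell\int_{z-2}^{z-1}vv_{2}+\ell\int_{z-1}^{z}vv_{2}(1+v_{1}),
\end{align*}
where $\mathcal{C}(t)=\int_{-\infty}^{z}v(x)v(x-t)\dd x$. The identity follows
by shifting the integration variable in the terms containing $vv_{1}$,
$vv_{2}$, $v_{-1}vv_{1}$, and $vv_{1}v_{2}$.

The last three integrals are nonpositive by the signs of $v$. By
\eqref{eq:class}, the sets $J_{s}=\{v>s\}$, $s>0$, are nested bounded intervals.
So $|J_{s}\cap(J_{s'}+t)|$ is nonincreasing in $t\ge0$. Integrating in $s$ and
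$s'$ gives $\mathcal{C}(1)\ge\mathcal{C}(2)$. Thus the right side is
nonpositive, a contradiction.
\end{proof}

\subsection{Passage to the limit and spatial decay}

We now mark the fixed points with a superscript $L$. By Lemma \ref{lem:bounds},
along a sequence $L\to\infty$ the numbers $A^{L}$ and $\Lambda^{L}$ converge, and
$Y^{L}$ converges uniformly to a positive function $Y$. By \eqref{eq:true},
$D^{L}\to D$ locally uniformly, and the limit solves \eqref{eq:flux} on $\RR$.
It satisfies \eqref{eq:bounds}, and $\min\{d,A\}$ is nonincreasing.

The bound $Y\lesssim A^{-2x}$ only says that $Z$ is bounded. To prove decay, put
\[
Q=A^{2x}D,\qquad G=A^{2x}F,\qquad\rho=Q_{1}/Q=A^{2}d,\qquad
\widehat{K}(y)=K(y)A^{-2y},
\]
and use the same notation for the fixed points. Then $G\lesssim1$, and
$\min\{\rho,A^{3}\}$ is nonincreasing. By \eqref{eq:F},
\begin{gather}
G(x)=\int_{0}^{\infty}\widehat{K}(y)Q(x+y)\dd y,\label{eq:G}\\
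G'=2\delta G-Q-(\kappa-m)A^{-2}Q_{1}+m\kappa A^{-4}Q_{2}.\label{eq:Gprime}
\end{gather}
The ratio $\alpha=G_{1}/G$ is an average of $\rho$:
\begin{equation}\label{eq:alpha}
\alpha(x)=\int_{0}^{\infty}\rho(x+y)\,\frac{\widehat{K}(y)Q(x+y)}{G(x)}\dd y.
\end{equation}
Wherever \eqref{eq:flux} holds at $x$ and $x+1$, we have
\begin{equation}\label{eq:rho}
Q=\Lambda A^{3}\sqrt{GG_{-1}G_{-2}},\qquad
\rho^{2}=\alpha\alpha_{-1}\alpha_{-2}=G_{1}/G_{-2}.
\end{equation}
If a positive solution $G$ of \eqref{eq:Gprime} and \eqref{eq:rho} on $\RR$ is
$1$-periodic, then it solves an autonomous scalar differential equation. It is
therefore constant, and so is $Q$. We use this fact twice below.

\begin{lemma}\label{lem:decay}
The limit satisfies $\rho(x)<1$ for some $x$. Consequently, $Q$ and $G$ decay
exponentially at $+\infty$.
\end{lemma}

\begin{proof}
The second claim follows from the first by the monotonicity of
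$\min\{\rho,A^{3}\}$ and \eqref{eq:G}. Suppose that $\rho\ge1$ on $\RR$. We show
that the fixed points then have a plateau, which they enter and leave
monotonically, and that this is impossible.

\emph{Step 1: entering the plateau.} We have $\alpha\ge1$. If $\rho(x)=1$, then
\eqref{eq:rho} gives $\alpha(x-2)=1$, and \eqref{eq:alpha} gives $\rho=1$ on
$[x-2,\infty)$. By iteration $\rho\equiv1$, which contradicts
$\rho(-\infty)=A^{3}$. Hence $\rho>1$ everywhere. The functions $Q$ and $G$ are
bounded, $G$ is Lipschitz, and $G_{1}\ge G$. So $G(\cdot+n)$ converges locally
uniformly to a positive periodic solution, which is constant. Thus $Q$ and $G$
have positive limits at $+\infty$, and $\rho$ eventually decreases to $1$.

\emph{Step 2: leaving the plateau.} Let
$x_{L}=\sup\{x:\rho^{L}(x)\ge1\}\le L-1$. By Step 1 and monotonicity,
$x_{L}\to\infty$, and for each fixed $r$,
\begin{equation}\label{eq:flat}
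\sup_{x\ge x_{L}-r}\rho^{L}(x)\le1+o(1).
\end{equation}
We omit the superscript $L$ in the rest of this step. Since $\rho\ge1$ on
$(-\infty,x_{L})$, we have $Q\gtrsim1$ on $[0,x_{L}]$. For $x\le x_{L}-1$ we also
have $\int_{x}^{x+1}D\le A^{2}Y(x+1)$, and hence $Y(x+1)\ge Y(x)/(1+A^{2})$. By
\eqref{eq:true}, equation \eqref{eq:flux} holds on $(-\infty,x_{L}]$, so
$Q\lesssim1$ there. By \eqref{eq:flat} and $\rho<1$ on $(x_{L},\infty)$, we get
$Q\lesssim1$ on $\RR$. In particular, $G$ is Lipschitz uniformly in $L$.

Let $g=Q_{1}-Q$. Evaluating \eqref{eq:rho} at $x_{L}-1$ gives
\[
0\le G(x_{L})-G(x_{L}-3)
=\sum_{j=1}^{3}\int_{0}^{\infty}\widehat{K}(y)g(x_{L}-j+y)\dd y.
\]
By \eqref{eq:flat}, the positive part of $g$ tends to zero uniformly on
$[x_{L}-r,\infty)$. The negative part vanishes on $(-\infty,x_{L})$, and the last
display shows that its weighted integral tends to zero. Thus
$g(x_{L}+\cdot)\to0$ in $L^{1}_{\mathrm{loc}}$, boundedly. By \eqref{eq:G}, a
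subsequence of $G(x_{L}+\cdot)$ converges locally uniformly to a $1$-periodic
function. This function is positive because $G\gtrsim1$ on
$[x_{L}-2,x_{L}-1]$. By \eqref{eq:FY} and \eqref{eq:true}, equation
\eqref{eq:flux} then holds on $(-\infty,x_{L}+r]$ for each $r$ and all large $L$.
So the limit is a periodic solution. Hence $Q(x_{L}+\cdot)$ and
$G(x_{L}+\cdot)$ converge locally uniformly to positive constants.

\emph{Step 3: the contradiction.} Let $\zeta=\xi-j$, where $\xi\ge0$ has density
proportional to $\widehat{K}$ and $j$ is independent and uniform on $\{0,1,2\}$.
Let $\zeta'=\xi'-j'$ be an independent copy. One of the events
$\{\zeta+\zeta'\le0\}$ and $\{\zeta+\zeta'\ge0\}$ has probability at least
$\frac12$. Fix $r$ so that its intersection with $\{\xi,\xi'\le r\}$ has
probability at least $0.49$.

Put $u=|\rho-1|$. Suppose that $\rho-1$ has one sign on $[x-2,\infty)$, and that
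$Q$ and $G$ are close to their limiting constants on $[x-2,x+r+1]$. By
\eqref{eq:rho},
\[
u(x)=(1+o(1))\cdot\frac12\sum_{j=0}^{2}|\alpha(x-j)-1|,
\]
and then \eqref{eq:alpha} gives
\begin{equation}\label{eq:gain}
u(x)\ge1.45\,\mathbb{E}\left[u(x+\zeta)\mathbf{1}_{\{\xi\le r\}}\right].
\end{equation}

If the chosen event is $\{\zeta+\zeta'\le0\}$, apply \eqref{eq:gain} twice to
the limit solution, starting at a large $x$. There $u$ is positive and
nonincreasing, by Step 1. If it is $\{\zeta+\zeta'\ge0\}$, apply \eqref{eq:gain}
twice to a fixed point with $L$ large, starting at $x=x_{L}+5$. This is allowed
by Step 2, and $u$ is positive and nondecreasing on $(x_{L},\infty)$. In both
cases $u(x+\zeta+\zeta')\ge u(x)$ on the chosen event. Thus
\[
u(x)\ge1.45^{2}\cdot0.49\,u(x)>u(x),
\]
a contradiction.
\end{proof}

\subsection{Completion of the proof in range (I)}

It remains to show that $m=\mu A^{2}$.

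\begin{lemma}\label{lem:A}
Let $\theta=b'/b\le1$. Then $A\le\sqrt{b}\,(1+2\sqrt{\theta})$.
\end{lemma}

\begin{proof}
Let $f=\sqrt{F}$ and $\mathcal{J}=\int_{\RR}D/f_{-2}$. By \eqref{eq:flux} and
\eqref{eq:bounds}, $\mathcal{J}$ is finite, and
\[
\int_{\RR}\frac{D}{f}=\Lambda\int_{\RR}A^{x}f_{-1}f_{-2}
=A\Lambda\int_{\RR}A^{x}ff_{-1}=A\mathcal{J}.
\]
Define $T(x)=\int_{x}^{x+2}D+\theta Y(x+2)$. By \eqref{eq:F} and $b\ge1$, we have
$T\le F\le bT\le b$. In particular $\mathcal{J}\ge b^{-1/2}$. Also
$T'=-D+(1-\theta)D_{2}$, $T(-\infty)=\theta$, and $T(\infty)=0$. Integrating
$T'/\sqrt{T}$ over $\RR$ gives
\[
A\mathcal{J}\le\int_{\RR}\frac{D}{\sqrt{T}}
=2\sqrt{\theta}+(1-\theta)\int_{\RR}\frac{D}{\sqrt{T_{-2}}}
\le2\sqrt{\theta}+\sqrt{b}\,\mathcal{J}.
\]
Divide by $\mathcal{J}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave} in range \textup{(I)}]
If $\mu A^{2}\ge\mb$, then $A\ge\lambda\sqrt{\mb}$ and
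$\theta\le(1-\mb)(1+k)$. Since $b\le k$, Lemma \ref{lem:A} contradicts
\eqref{eq:mbar}. Hence $m=\mu A^{2}<1$. So $A<\lambda$, and the positive function
\eqref{eq:Zdef} solves \eqref{eq:profile}. Its behaviour at $-\infty$ follows
from $F(-\infty)=b'>0$. It decays exponentially at $+\infty$ by Lemma
\ref{lem:decay}, since $Z^{2}$ is a multiple of $G$.
\end{proof}

\subsection{The wave in range (II)}\label{subsec:II}

Write $Z(x)=A^{x+3}g(A^{x})$. Then \eqref{eq:profile} becomes
\begin{equation}\label{eq:g}
g'(s)+g(s/A)g(s/A^{2})+\epsilon A^{3}g(As)g(s/A)
-\epsilon'A^{6}g(As)g(A^{2}s)=0,
\end{equation}
with $\epsilon=(k-1)\mu$ and $\epsilon'=k\mu^{2}$. Under (II), both numbers are
$O(1/C_{\ast})$. When they vanish, \eqref{eq:g} is solved by $g=e^{-s}$ and
$A=\phi:=(1+\sqrt5)/2$, because $\phi^{-1}+\phi^{-2}=1$.

\begin{proof}[Proof of Theorem \ref{thm:wave} in range \textup{(II)}]
Let $\mathcal{B}$ be the space of continuous functions on $[0,\infty)$ with norm
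$\sup(1+s)^{3}|g(s)|$. Let $\mathcal{B}^{1}$ be the space of $C^{1}$ functions
with $g(\infty)=0$ and $g'\in\mathcal{B}$, so that differentiation is an
isomorphism $\mathcal{B}^{1}\to\mathcal{B}$. The quadratic terms in \eqref{eq:g}
and their $A$-derivatives are $O(s^{-4})$. Because of this extra decay, the left
side of \eqref{eq:g} is a $C^{1}$ function of $(g,A,\epsilon,\epsilon')$ with
values in $\mathcal{B}$. By the Arzel\`a--Ascoli theorem, the $g$-derivative of
the quadratic terms is compact. So, under the constraint $g(0)=1$, the
linearization in $(g,A)$ at $(e^{-s},\phi,0,0)$ is Fredholm of index zero.

We show that it is injective. Write the variation of $g$ as $e^{-s}h(s)$, with
$h(0)=0$. An element of the kernel satisfies
\begin{equation}\label{eq:h}
h'(s)-h(s)+h(s/\phi)+h(s/\phi^{2})+\eta s=0,
\end{equation}
where $\eta$ is a fixed nonzero multiple of the variation of $A$. Since
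$h=o(e^{s})$,
\[
h(s)=\int_{0}^{\infty}e^{-y}\left[h\Big(\frac{s+y}{\phi}\Big)
+h\Big(\frac{s+y}{\phi^{2}}\Big)+\eta(s+y)\right]\dd y.
\]
Using this twice gives $h=O(e^{s/\phi^{2}})$, and \eqref{eq:h} gives the same
bound for $h'$ and $h''$. Differentiating the integral identity twice shows that
$n_{0}=\sup e^{-s/\phi^{2}}|h''(s)|$ satisfies
\[
n_{0}\le\frac{\phi^{-2}+\phi^{-4}}{1-\phi^{-3}}\,n_{0}\le0.7\,n_{0}.
\]
Thus $h(s)=h'(0)s$, and \eqref{eq:h} reduces to $h'(0)+\eta s=0$. Hence $h=0$
and $\eta=0$.

The implicit function theorem now gives a solution $g\in\mathcal{B}^{1}$ with
$g(0)=1$ and $A$ near $\phi$, provided $C_{\ast}$ is large. Then $A<\lambda$,
$A^{-x}Z(x)\to A^{3}$ at $-\infty$, and $Z=O(A^{-x})$ at $+\infty$.
\end{proof}

\section{Linearized dynamics near the travelling wave}\label{sec:linear}

From now on, $Z$ is the profile from Theorem \ref{thm:wave} and $N$ is either
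nonlinearity. We regard $X=\ell^{\infty}(\ZZ;\CC)$ as a real Banach space. Let
$(Rz)_{n}=z_{n-1}$, and let $\Phi^{s}$ be the local flow of \eqref{eq:ss} on $X$.
The solution $Z^{\circ}(\tau)=(Z(n-\tau/\delta))_{n\in\ZZ}$ satisfies
$Z^{\circ}(\tau+\delta)=RZ^{\circ}(\tau)$. Define
\[
M=R^{-1}D\Phi^{\delta}(Z^{\circ}(0)).
\]
For $\nu>0$ and a sequence $(\xi_{i})_{i\ge0}$ in $X$, write
$\|(\xi_{i})\|_{\nu}=\sup_{i}\nu^{-i}\|\xi_{i}\|$. From here on, subscripts are
indices and no longer denote shifts.

\begin{proposition}\label{prop:linear}
There are $\nu\in(A^{-1},1)$ and a finite-dimensional space $X_{0}\subset X$ of
finitely supported sequences with the following property. To each $\xi\in X$ and
each $(g_{i})$ with $\|(g_{i})\|_{\nu}<\infty$ one can assign, linearly, a
sequence $(\xi_{i})$ such that
\[
\xi_{i+1}=M\xi_{i}+g_{i},\qquad\xi_{0}-\xi\in X_{0},\qquad
\|(\xi_{i})\|_{\nu}\lesssim\|\xi\|+\|(g_{i})\|_{\nu}.
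\]
\end{proposition}

\begin{proof}
Duhamel's formula for the variational equation gives
\[
M=A^{-1}R^{-1}+R^{-1}\int_{0}^{\delta}e^{s-\delta}DN(Z^{\circ}(s))\,
D\Phi^{s}(Z^{\circ}(0))\dd s.
\]
The operators $DN(Z^{\circ}(s))$ are banded, and their entries tend to zero at
both ends, uniformly in $s$. So the second term is compact, and its range lies
in the space $c_{0}$ of null sequences. Hence the spectrum of the
complexification of $M$ outside the closed disc of radius $A^{-1}$ consists of
isolated eigenvalues of finite multiplicity.

Choose $\nu\in(A^{-1},1)$ so that no spectral point has modulus $\nu$. The Riesz
projections $\Pi_{s}$ and $\Pi_{u}$ give a real invariant splitting
$X=X_{s}\oplus X_{u}$ with $\dim X_{u}<\infty$. For some $\nu_{-}<\nu<\nu_{+}$,
\[
\|M^{i}|_{X_{s}}\|\lesssim\nu_{-}^{i},\qquad
\|(M|_{X_{u}})^{-i}\|\lesssim\nu_{+}^{-i}\qquad(i\ge0).
\]
The operator induced by $M$ on $X/c_{0}$ has norm at most $A^{-1}$. For
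$v\in X_{u}$, writing $v=M^{i}(M|_{X_{u}})^{-i}v$ gives
$\operatorname{dist}(v,c_{0})\lesssim(A\nu_{+})^{-i}\to0$. Thus
$X_{u}\subset c_{0}$. By truncating a basis of $X_{u}$, we obtain a space $X_{0}$
of finitely supported sequences such that $\Pi_{u}:X_{0}\to X_{u}$ is an
isomorphism. Now set
\[
\Pi_{u}\xi_{i}=-\sum_{l\ge i}(M|_{X_{u}})^{i-l-1}\Pi_{u}g_{l},\qquad
\Pi_{s}\xi_{i}=M^{i}\Pi_{s}\xi_{0}+\sum_{l<i}M^{i-l-1}\Pi_{s}g_{l}.
\]
The first formula with $i=0$ determines $\xi_{0}\in\xi+X_{0}$. The bound follows
by summing geometric series.
\end{proof}

\section{Construction of blowup solutions}\label{sec:blowup}

\subsection{The boundary correction}

This subsection follows \cite[Section 4]{Kim}. For $z\in X$, let $z^{+}$ be
obtained by setting the components with $n\le0$ equal to zero. Put
$B(z)_{n}=N(z^{+})_{n}-N(z)_{n}$ for $n\ge1$, and $B(z)_{n}=0$ otherwise. Then
$B$ is a quadratic map that depends only on $z_{-1},\dots,z_{2}$. If
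\begin{equation}\label{eq:corrected}
\partial_{\tau}z=-z+N(z)+B(z),
\end{equation}
then $\omega_{n}(t)=(1-t)^{-1}z_{n}(-\log(1-t))$, $n\ge1$, solves
\eqref{eq:vort}. Let $B_{j}(z)=R^{-j}B(R^{j}z)$, and let $\Phi_{j}^{s}$ be the
local flow of $-z+N(z)+B_{j}(z)$.

\begin{lemma}\label{lem:flows}
For $\xi$ in a fixed small ball, all large $j$, and $0\le s\le\delta$,
\begin{align*}
\|\Phi_{j}^{s}(Z^{\circ}(0)+\xi)-Z^{\circ}(s)\|&\lesssim\|\xi\|+A^{-2j},\\
\|D\Phi_{j}^{s}(Z^{\circ}(0)+\xi)-D\Phi^{s}(Z^{\circ}(0))\|&\lesssim\|\xi\|+A^{-j}.
\end{align*}
\end{lemma}

\begin{proof}
The vector fields and their derivatives are Lipschitz on bounded sets, uniformly
in $j$. Since $Z=O(A^{x})$, we have $\|B_{j}(Z^{\circ}(s))\|\lesssim A^{-2j}$ and
$\|DB_{j}(Z^{\circ}(s))\|\lesssim A^{-j}$. Gr\"onwall's inequality gives the
first estimate as long as the left side is at most $1$, and hence on all of
$[0,\delta]$. Subtracting the two variational equations and applying
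Gr\"onwall's inequality again gives the second.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: construction and proof of \textup{(a)}.} Define
\[
\mathcal{E}_{j}(\xi)=R^{-1}\Phi_{j}^{\delta}(Z^{\circ}(0)+\xi)-Z^{\circ}(0)-M\xi.
\]
By Lemma \ref{lem:flows}, $\|\mathcal{E}_{j}(0)\|\lesssim A^{-2j}$ and
$\|D\mathcal{E}_{j}(\xi)\|\lesssim\|\xi\|+A^{-j}$. Given $\xi\in X$, consider the
map that sends $(\xi_{i})$ to the sequence given by Proposition
\ref{prop:linear} with $g_{i}=\mathcal{E}_{J+i}(\xi_{i})$. On the ball
$\|(\xi_{i})\|_{\nu}\le r$ its Lipschitz constant is $O(r+A^{-J})$. Its value at
zero has norm $O(\|\xi\|+A^{-2J})$, because $\nu>A^{-1}$. Fix $r$ small, then $J$
large and $r_{0}$ small. For $\|\xi\|<r_{0}$ the map is a contraction of the
ball, and its fixed point is a Lipschitz function of $\xi$.

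For this fixed point, set
\[
z(i\delta+s)=R^{J+i}\Phi_{J+i}^{s}(Z^{\circ}(0)+\xi_{i})\qquad
(i\ge0,\ 0\le s\le\delta).
\]
The recursion for $\xi_{i}$ says that these pieces match. So $z$ solves
\eqref{eq:corrected} for all $\tau\ge0$. By Lemma \ref{lem:flows},
\[
\|z(\tau)-R^{J}Z^{\circ}(\tau)\|\lesssim\nu^{\tau/\delta}=e^{-\gamma\tau},
\qquad\gamma=-\frac{\log\nu}{\delta}\in(0,1).
\]
The corresponding solution $\omega$ exists on $[0,1)$. It satisfies (a) once we
replace $Z$ by $Z(\cdot-J)$, as we do in Steps 2 and 3. Let $w>0$ be the limit of
$A^{-x}Z(x)$ at $-\infty$ for this translated profile.

Choose $\overline{\xi}$ with $\|\overline{\xi}\|<r_{0}/2$ such that
$Z^{\circ}(0)+\overline{\xi}$ is finitely supported. For $\xi=\overline{\xi}$,
the data $\omega(0)$ are finitely supported because
$\xi_{0}-\overline{\xi}\in X_{0}$. For $\|h\|_{\ell^{\infty}}<r_{0}/2$, extend
$h$ by zero and take $\xi=\overline{\xi}+R^{-J}h$. The resulting data have the
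form $\omega(0)+h+\chi(h)$, where $\chi$ is Lipschitz, $\chi(0)=0$, and $\chi(h)$
lies in the restriction of $R^{J}X_{0}$ to the positive shells. The next two
steps apply to all these solutions.

\emph{Step 2: proof of \textup{(b)}.} The lower bound follows from (a), because
$Z$ is positive on some closed interval of length one. For the upper bound we
argue as in \cite{Kim}. Suppose the data lie in $\ell^{q}$, and write
$W=(1-t)\omega=W^{\circ}+W^{e}$ with $W_{n}^{\circ}=Z(n-\tau/\delta)$. Then
$W^{\circ}$ is bounded in $\ell^{1}$ and $W^{e}\to0$ in $\ell^{\infty}$. Hence
\[
\|N(W)\|_{\ell^{q}}\lesssim\|W^{\circ}\|_{\ell^{q}}\|W\|_{\ell^{\infty}}
+\|W^{e}\|_{\ell^{\infty}}\|W\|_{\ell^{q}},
\]
so $\|N(W)\|_{\ell^{q}}\le C+\frac12\|W\|_{\ell^{q}}$ for large $\tau$. By
\eqref{eq:ss}, $\|W\|_{\ell^{q}}$ is bounded.

\emph{Step 3: proof of \textup{(c)}.} With $x=n+\delta^{-1}\log(1-t)$, we have
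$A^{x}=A^{n}(1-t)$, and (a) reads
\begin{equation}\label{eq:wake}
\omega_{n}(t)=A^{n}\cdot A^{-x}Z(x)+O\left((1-t)^{\gamma-1}\right).
\end{equation}
The function $A^{-x}Z(x)$ is bounded. Fix $\vartheta\in(1-\gamma,1)$, and define
$t_{n}$ by $(1-t_{n})^{-\vartheta}=A^{n}$. By \eqref{eq:wake},
$A^{-n}|\omega_{n}(t)|\lesssim1$ for $t\le t_{n}$, and
$A^{-n}\omega_{n}(t_{n})\to w$ as $n\to\infty$.

Let $\Theta(t)=\sup_{n}A^{-n}|\omega_{n}(t)|$. For $t\ge t_{n}$ and $|j-n|\le2$,
\eqref{eq:wake} gives $|\omega_{j}(t)|\lesssim(1-t)^{-\vartheta}$. We use this
bound for one factor in each term of $N(\omega)_{n}$ and obtain
\begin{equation}\label{eq:late}
A^{-n}|\omega_{n}'(t)|\lesssim\Theta(t)(1-t)^{-\vartheta}\qquad(t\ge t_{n}).
\end{equation}
Therefore $\Theta(t)\lesssim1+\int_{0}^{t}\Theta(s)(1-s)^{-\vartheta}\dd s$.
Since $\vartheta<1$, Gr\"onwall's inequality shows that $\Theta$ is bounded. By
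\eqref{eq:late}, $\omega_{n}(1-)$ exists and
\[
A^{-n}|\omega_{n}(1-)-\omega_{n}(t_{n})|\lesssim(1-t_{n})^{1-\vartheta}\to0.
\]
This proves (c) and completes the proof.
\end{proof}

\end{document}
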